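\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathcal L}
\newcommand{\WW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\orb}{\mathrm{Orb}}
\newcommand{\aorb}{\overline{\mathrm{Orb}}}
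\newcommand{\Span}{\mathrm{Span}}

\begin{document}

\title{Hypercyclic subsets of Banach and Fr\'echet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set $C$ is a hypercyclic subset of a space $X$ if every operator under which $C$ has a dense orbit is hypercyclic. We prove that in every separable infinite dimensional Banach space, and more generally in every such Fr\'echet space with a continuous norm, the hypercyclic subsets are exactly the sets whose non-zero part is non-empty and covered by finitely many vector annuli. We determine the Bourdon-Feldman subsets of these spaces as well. Charpentier and Ernst had obtained these characterizations for finite dimensional subsets of Hilbert spaces. Without a continuous norm the description can fail: we give a sharp necessary condition, and we determine the hypercyclic subsets of $\omega$ and of its product with the Argyros-Haydon space. If the hypercyclic vector is required to lie in $C$, the description by vector annuli holds in all separable infinite dimensional Fr\'echet spaces.
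\end{abstract}

\maketitle

\section{Introduction}

A continuous linear operator $T$ on a topological vector space $X$ is \emph{hypercyclic} when one of its orbits $\orb(x,T):=\{T^nx,\,n\geq0\}$ is dense, and $x$ is then a \emph{hypercyclic vector}. Throughout, $X$ is a separable infinite dimensional Fr\'echet space over $\K=\R$ or $\C$, and $\T:=\{\lambda\in\K,\,|\lambda|=1\}$. The books \cite{BM,GP} contain the background on linear dynamics.

Several classical theorems produce a dense orbit from a formally weaker assumption. Costakis \cite{Co} and Peris \cite{Pe} showed that when a finite union of orbits is dense, one of them is already dense. Bourdon and Feldman \cite{BF} showed that an orbit is either dense or nowhere dense. By a theorem of Le\'on and M\"uller \cite{LM}, $x$ is hypercyclic as soon as $\T\,\orb(x,T)$ is dense. Charpentier, Ernst and Menet \cite{CEM} replaced $\T$ by any set of scalars which is bounded and bounded away from $0$; see \cite{LRY} for complex F-spaces. In order to find the limits of such statements, Charpentier and Ernst \cite{CE} introduced the following notions.

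\begin{definition}
Let $C\subset X$ with $C\setminus\{0\}\neq\emptyset$, and let $\orb(C,T):=\bigcup_{n\geq0}T^n(C)$.
\begin{enumerate}
\item An operator $T\in\LL(X)$ is \emph{$C$-hypercyclic} if $\orb(C,T)$ is dense.
\item $C$ is a \emph{hypercyclic subset} if all $C$-hypercyclic operators are hypercyclic.
\item $C$ is a \emph{Bourdon-Feldman subset} if $T$ is hypercyclic whenever $\orb(C,T)$ is somewhere dense.
\end{enumerate}
\end{definition}

They call \emph{vector annulus} a set $[a,b]\T x$, where $x\in X$ and $0<a\leq b<\infty$. It is convenient to name the sets which appear in their results.

\begin{definition}
A subset $C$ of a vector space is \emph{annular} if $C\setminus\{0\}$ is covered by finitely many vector annuli, that is, if $C\subset\bigcup_{i=1}^NKx_i$ for some vectors $x_i$ and some compact $K\subset\K^*:=\K\setminus\{0\}$. It is \emph{thin} if one can take $K=\Lambda\T$, with $\Lambda$ compact and nowhere dense in $(0,\infty)$.
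\end{definition}

In both cases the $x_i$ may be taken in $C$, after changing $K$. Let $H$ be a separable Hilbert space. The main theorem of \cite{CE} says that a \emph{finite dimensional} set $C\subset H$ is a hypercyclic subset exactly when it is annular, and that $C\subset H$ is not a hypercyclic subset if it contains a linearly independent sequence whose closed span has infinite codimension. The same holds for Bourdon-Feldman subsets, with thin in place of annular. This leaves out the \emph{almost overcomplete} sequences, all of whose subsequences have a closed span of finite codimension. Moreover the proofs use direct sums of weighted shifts and the fact that the separable Hilbert space is unique, so they give no necessary condition in a general Banach space. Questions 6, 7 and 5 of \cite{CE} are the following; the last one originates in the work of Feldman \cite{Fe}.

\begin{question}\label{Q1}
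Can an almost overcomplete sequence be a hypercyclic subset?
\end{question}

\begin{question}\label{Q2}
What are the hypercyclic subsets of a given Banach or Fr\'echet space?
\end{question}

\begin{question}\label{Q3}
In a separable Banach space, does every bounded separated sequence have a dense orbit under some non-hypercyclic operator?
\end{question}

Our main result settles Questions \ref{Q1} and \ref{Q3}, and settles Question \ref{Q2} for all spaces with a continuous norm. No assumption is made on the dimension of $C$.

\begin{theoA}
Let $X$ be a separable infinite dimensional Fr\'echet space, and let $C\subset X$ with $C\setminus\{0\}\neq\emptyset$.
\begin{enumerate}
\item Assume that $X$ has a continuous norm, for instance that $X$ is a Banach space. Then $C$ is a hypercyclic subset if and only if $C$ is annular.
\item For arbitrary $X$, the set $C$ is annular if and only if every $C$-hypercyclic operator has a hypercyclic vector in $C$.
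\end{enumerate}
\end{theoA}

The counterpart for somewhere dense orbits reads as follows.

\begin{theoB}
Let $X$ and $C$ be as in Theorem~A.
\begin{enumerate}
\item Assume that $X$ has a continuous norm. Then $C$ is a Bourdon-Feldman subset if and only if $C$ is thin.
\item For arbitrary $X$, the set $C$ is thin if and only if every operator $T$ such that $\orb(C,T)$ is somewhere dense has a hypercyclic vector in $C$.
\end{enumerate}
\end{theoB}

One would expect Theorem~A(1) to hold in every Fr\'echet space, with the possible exception of $\omega:=\K^{\N}$. This is false. Let us say that $C$ is \emph{weakly annular} if $f(C)\setminus\{0\}$ is bounded and bounded away from $0$ for every $f\in X^*$. The set $\{0,1\}^{\N}\subset\omega$ is weakly annular and not annular. We write $s$ for the space of rapidly decreasing sequences.

\begin{theoC}
Let $X$ and $C$ be as in Theorem~A.
\begin{enumerate}
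\item If $C$ is annular, it is a hypercyclic subset. If $C$ is a hypercyclic subset, it is weakly annular.
\item Assume that $X$ has a complemented subspace isomorphic to $\ell^p$ $(1\leq p<\infty)$, $c_0$ or $s$. Then $C$ is a hypercyclic subset if and only if it is annular.
\item Assume that $X=Y\times\omega$, where $Y$ is a Banach space on which every operator is a compact perturbation of a scalar one. Then $C$ is a hypercyclic subset if and only if it is weakly annular.
\end{enumerate}
\end{theoC}

Part (2) covers classical spaces without a continuous norm such as $C(\R)$, $C^\infty(\R)$ and $L^p_{\rm loc}(\R)$. In Part (3) one may take $Y=\{0\}$, or the space of Argyros and Haydon \cite{AH} (complexified if $\K=\C$). Thus $\{0\}\times\{0,1\}^{\N}$ is a hypercyclic subset of $Y\times\omega$ for the latter space, but not for $Y=\ell^2$. So both bounds in Part (1) are attained, and no condition on $C$ within its closed span can answer Question \ref{Q2} for all Fr\'echet spaces at once. For spaces covered neither by Theorem~A(1) nor by Parts (2) and (3), we obtain only the two bounds.

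As in \cite{CE}, our operators are obtained by conjugacy. The difference is that we never try to map a sequence of $C$ onto a model sequence when $X$ has a continuous norm. We start from an arbitrary mixing operator on a hyperplane, and we move $C$ by a perturbation of the identity. In the case which contains the almost overcomplete sequences, a generic perturbation of rank one is enough.

\medskip
Section \ref{S2} deals with the sufficient conditions, which are essentially known. Section \ref{S3} contains the main construction (Theorem \ref{thm-eig}). Section \ref{S4} is about weakly annular sets which are not annular, and it is not needed for spaces with a continuous norm. Theorems A, B and C are deduced in Section \ref{S5}, and Section \ref{S6} lists two open questions.

We write $(p_j)$ for an increasing sequence of seminorms defining the topology of the space at hand, and $g\otimes v$ for the operator $x\mapsto g(x)v$. Two remarks will be used without mention. If $R$ is an automorphism of $X$ and $T$ is $R(C)$-hypercyclic, then $R^{-1}TR$ is $C$-hypercyclic. And any $x\neq0$ is sent to any $x'\neq0$ by an automorphism, namely $I+g\otimes(x'-x)$ with $g(x)=1$ and $g(x')\neq0$.

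\section{Sufficient conditions for a set to contain a hypercyclic vector}\label{S2}

The next two theorems are proved for complex Banach spaces in \cite{CEM,CE}, and their validity for real scalars and Fr\'echet spaces is pointed out in \cite{CE}. We include proofs since we need this generality. They rearrange arguments from \cite{Pe,BF,LM,Sh,CEM,CE}.

\begin{theorem}\label{thm-suff}
If $C$ is annular and $\orb(C,T)$ is dense, then $C$ contains a hypercyclic vector for $T$.
\end{theorem}

\begin{theorem}\label{thm-suffBF}
If $C$ is thin and $\orb(C,T)$ is somewhere dense, then $C$ contains a hypercyclic vector for $T$.
\end{theorem}

\begin{lemma}\label{lem-range}
Let $T$ be an operator on a non-zero Fr\'echet space. Assume that some annular set has a dense orbit, or that some set $\T x$ has a somewhere dense orbit. Then $P(T)$ has dense range for every polynomial $P\neq0$. In particular the space is infinite dimensional.
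\end{lemma}

\begin{proof}
Otherwise $T^*$ has a non-zero finite dimensional invariant subspace. So there are $\mu\in\C$ and a non-zero continuous $\K$-linear map $g$ into $\C$ such that $gT=\mu g$. If $C$ is annular, the non-zero values of $|g|$ on $\orb(C,T)$ are bounded when $|\mu|\leq1$, and bounded away from $0$ when $|\mu|>1$. The values of $|g|$ on $\orb(\T x,T)$ form a geometric sequence, which is nowhere dense. Both assumptions are contradicted.
\end{proof}

Let $L(x)$ be the set of cluster points of $(T^nx)_n$. It is closed and $T$-invariant, $L(\lambda T^mx)=\lambda L(x)$ for $\lambda\neq0$, and $y\in L(x)$ implies $L(y)\subset L(x)$. If $K\subset\K^*$ is compact, then $KL(x)$ is closed and $\aorb(Kx,T)=KL(x)\cup\orb(Kx,T)$. The last set is $\sigma$-compact, hence meagre. Therefore an open set contained in the closure of $\bigcup_{i=1}^N\orb(Kx_i,T)$ is contained in $\bigcup_{i=1}^NKL(x_i)$.

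\begin{proof}[Proof of Theorem \ref{thm-suff}]
Every vector has a non-zero multiple in $L(x)$ for some $x\in C$. Applied to a hypercyclic vector, this gives $L(x)=X$. So it is enough to show that $T$ is hypercyclic.

Let $N$ be the least integer such that $X=\bigcup_{i=1}^NKL(y_i)$ for some vectors $y_i$ and some compact $K\subset\K^*$. In any such cover of length $N$, each member has non-empty interior. Hence $y_1$ is cyclic, and $E:=\{P(T)y_1,\,P\neq0\}$ is a dense subspace with the origin removed. By Lemma \ref{lem-range}, $X=\bigcup_{i=1}^NKL(P(T)y_i)$ for $P\neq0$. So $KL(z)$ has non-empty interior for every $z\in E$.

Suppose that $N\geq2$. The connected dense set $E$ is contained in none of the closed sets $KL(y_i)$, so some $z\in E$ lies in $KL(y_i)\cap KL(y_j)$ with $i\neq j$. Then $KKL(y_i)\cap KKL(y_j)$ contains $KL(z)$ and has non-empty interior. It thus contains a point of $\orb(KKy_i,T)$, whence $L(y_i)\subset\gamma L(y_j)$ for some $\gamma\neq0$. This contradicts minimality. Thus $N=1$ and $X=KL(z)$ for all $z\in E$.

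For $u,v\in E$, put $G(u,v):=\{\lambda\in\K^*,\,\lambda v\in L(u)\}$. This set is closed in $\K^*$, it meets $K^{-1}$, and $G(u,v)G(v,w)\subset G(u,w)$. Let $y:=y_1$. The closed semigroup $H:=G(y,y)$ satisfies $KH=\K^*$, and we check that it is a group. Given $h\in H$, pick $h_1\in H$ with $|h_1|\neq1$ and $\log|h|\log|h_1|\leq0$. As $\K^*/h_1^{\Z}$ is compact, there are integers $n_i\to\infty$ and $m_i$ such that $h^{n_i}h_1^{m_i}\to1$. Comparing moduli gives $m_i\geq0$ for large $i$, so $h^{-1}=\lim h^{n_i-1}h_1^{m_i}\in H$. It follows that each $G(y,z)$, $z\in E$, is a coset of $H$.

Suppose that $H\neq\K^*$. Take a non-trivial continuous character $\chi$ of $\K^*$ which is trivial on $H$, and let $\theta(z)$ be the value of $\chi$ on $G(y,z)$. If $z_n\to z$ in $E$ and $\lambda_n\in K^{-1}\cap G(y,z_n)$, all cluster points of $(\lambda_n)$ lie in $G(y,z)$. So $\theta$ is continuous. Moreover $\theta(Tz)=\theta(z)$ and $\theta(\lambda z)=\chi(\lambda)^{-1}\theta(z)$. The space $E$ is locally path connected. It is simply connected, since a loop is homotopic to a polygonal one, which can be contracted to a point outside its span. Hence $\theta=e^{i\varphi}$ with $\varphi:E\to\R$ continuous. By connectedness,
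\[
\varphi(\lambda T^nz)=\varphi(z)+\alpha(\lambda)+nc,
\]
where $c\in\R$ and $\alpha:\K^*\to\R$ is a non-zero continuous homomorphism. So $\varphi$ is unbounded above and below. But it is bounded on one side on the dense subset $\orb(Ky,T)$ of $E$, a contradiction. Thus $H=\K^*$, and $X=KL(y)\subset L(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-suffBF}]
There are $x\in C$ and a compact nowhere dense $\Lambda\subset(0,\infty)$ such that $\Lambda F$ has non-empty interior, where $F:=\T L(x)$. The set $H:=\{t>0,\,tF\subset F\}$ is a closed subsemigroup of $(0,\infty)$, and it contains $t$ as soon as $tT^mx\in F$ for some $m$.

Write $\Lambda$ as a finite union of compact pieces of small diameter. For one piece $\Lambda'$, the interior of $\Lambda'F$ is non-empty. It then contains $tT^mx$ for some $m$ and all $t$ near some point of $\Lambda'$. Choosing $t\notin\Lambda'$, we get $t/\lambda\in H\setminus\{1\}$ for some $\lambda\in\Lambda'$. Hence $1$ is not isolated in $H$, and $H$ contains $(0,1]$ or $[1,\infty)$. So $\Lambda F$ lies in a single dilate of $F$, and the interior $O$ of $F$ is non-empty.

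By Theorem \ref{thm-suff}, it remains to see that $F=X$, and for this we follow \cite{BF}. Replacing $x$ by an iterate, we assume $x\in O$, so that $F=\aorb(\T x,T)$. The set $E:=\{P(T)x,\,P\neq0\}$ is dense and connected. If $TP(T)x\in F$, then $P(T)F\subset F$ and so $P(T)x\in F$. By density of $E$, we get $T^{-1}(O)\subset O$. Thus $X\setminus O$ is closed and invariant under $T$ and $\T$, and
\[
P(T)x\notin O\ \Longrightarrow\ P(T)F\cap O=\emptyset .
\]
If $F\neq X$, connectedness gives $P\neq0$ with $P(T)x\in F\setminus O$. Lemma \ref{lem-range} gives $Q$ with $P(T)Q(T)x\in O$. The implication applied to $P$ yields $Q(T)x\notin F$. Applied to $Q$, it then yields $Q(T)P(T)x\notin O$, which is absurd.
\end{proof}

\section{A necessary condition valid in every ambient space}\label{S3}

\subsection{Weakly annular sets}

We first compare weakly annular and annular sets.

\begin{proposition}\label{prop-weak}
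A set $C\subset X$ is weakly annular if and only if its image in $X/\ker p$ is annular for every continuous seminorm $p$. In particular, weakly annular sets are relatively compact, and they are annular if $X$ has a continuous norm.
\end{proposition}

\begin{proof}
For the ``if'' part, take $p=|f|$. For the converse, we have to show that a weakly annular subset $C$ of a normed space $E$ is annular. The closed sets
\[
A_m:=\{f\in E^*,\ f(C)\subset\{0\}\cup[1/m,m]\T\}
\]
cover the Banach space $E^*$, so one of them contains an open ball, with centre $f_0$ say. For $c\in C\setminus\{0\}$, the image of this ball under $f\mapsto f(c)$ is an open subset of $\K$ contained in $\{0\}\cup[1/m,m]\T$, so it omits $0$. Hence $1/m\leq|f_0(c)|\leq m$.

It remains to see that $\{c/f_0(c),\,c\in C\setminus\{0\}\}$ is finite. Suppose that the vectors $u_k=c_k/f_0(c_k)$ are pairwise distinct. By the Baire theorem there is $g\in E^*$ such that the scalars $g(u_k)$ are pairwise distinct. They are bounded, so we may assume that $g(u_k)\to\alpha$. Then $(g-\alpha f_0)(c_k)=f_0(c_k)(g(u_k)-\alpha)$ tends to $0$ and vanishes for at most one $k$, a contradiction.
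\end{proof}

Here is the main result of this section.

\begin{theorem}\label{thm-eig}
Let $C\subset X$. There is a $C$-hypercyclic operator whose adjoint has an eigenvalue if and only if $C$ is not weakly annular.
\end{theorem}

Such an operator is not hypercyclic, by Lemma \ref{lem-range}. The ``only if'' part is immediate. If $T$ is $C$-hypercyclic and $T^*f=\mu f$ with $f\neq0$, then $\bigcup_n\mu^nf(C)$ is dense in $\K$. So $f(C)\setminus\{0\}$ cannot be both bounded and bounded away from $0$.

For the ``if'' part, we fix $f\in X^*$ and a sequence $(x_k)$ in $C$ such that
\begin{equation}\label{eq-f}
f(x_k)\neq0\text{ for all }k,\qquad\text{and}\qquad |f(x_k)|\to0\ \text{ or }\ |f(x_k)|\to\infty .
\end{equation}
The eigenvalue will come from the following lemma.

\begin{lemma}\label{lem-mu}
Let $(t_k)\subset\K^*$ with $|t_k|\to0$ or $|t_k|\to\infty$. After passing to a subsequence, there are $\mu\in\K^*$ and a strictly increasing sequence of positive integers $(n_k)$ such that $(\mu^{n_k}t_k)_k$ is dense in $\K$.
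\end{lemma}

\begin{proof}
Let $M:=\{|\mu|>1\}$ if $t_k\to0$, and $M:=\{0<|\mu|<1\}$ otherwise. If $\K=\R$, keep only the negative elements of $M$. Given a non-empty open set $D\subset\K$ and an integer $m$, the set of $\mu\in M$ such that $\mu^nt_k\in D$ for some $n,k\geq m$ is open. By the Baire theorem, it suffices to show that it is dense in $M$.

Fix $\mu_0\in M$ and $d\in D\setminus\{0\}$. Choose integers $l_k=\log|d/t_k|/\log|\mu_0|+O(1)$, requiring in the real case that $(-1)^{l_k}$ be the sign of $d/t_k$. Then $l_k\to+\infty$ and $|d/t_k|^{1/l_k}\to|\mu_0|$. So $d/t_k$ has an $l_k$-th root $\mu_k\in\K$ with $\mu_k\to\mu_0$, and $\mu_k^{l_k}t_k=d$.
\end{proof}

\subsection{Proof of the ``if'' part of Theorem \ref{thm-eig} with a continuous norm}

An operator $S$ is \emph{mixing} if, for all non-empty open sets $U$ and $V$, the set $S^n(U)$ meets $V$ for all large $n$. Every separable infinite dimensional Fr\'echet space, real or complex, supports a mixing operator. This is the theorem of Ansari, Bernal, Bonet and Peris in the form given in \cite[Theorem 8.9]{GP}. We apply it to closed hyperplanes $Y$ of $X$. If $X=\K e\oplus Y$, then $\mu\oplus S$ denotes the operator $te+y\mapsto\mu te+Sy$. Its adjoint has the eigenvalue $\mu$.

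The proof rests on two lemmas.

\begin{lemma}\label{lem-dich}
Assume that $X$ has a continuous norm. Every sequence of non-zero vectors has a subsequence $(x_k)_{k\geq0}$ with one of the following properties.
\begin{enumerate}[\rm(i)]
\item There are a continuous seminorm $q$ and $q$-continuous linear functionals $f_k$ such that $f_k(x_l)=\delta_{kl}$ for all $k,l$.
\item There are $\gamma_k>0$ such that $(x_k/\gamma_k)$ converges to a non-zero vector.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem-gen}
Let $S$ be a mixing operator on a separable Fr\'echet space $Y$. Let $y_k\to y$ in $Y$, $\beta_k\to1$ in $\K$ and $n_k\to\infty$. Let $(s_k)$ be a sequence of scalars, and $\Sigma$ its set of cluster points. Then, for all $v$ in a residual subset of $Y$, the closure of
\[
\big\{\big(s_k,\,S^{n_k}(y_k+\beta_kv)\big),\ k\geq0\big\}
\]
contains $\Sigma\times Y$.
\end{lemma}

We first explain how they give the result.

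\begin{proof}[Proof of Theorem \ref{thm-eig} when $X$ has a continuous norm]
We apply Lemma \ref{lem-dich} to the sequence in \eqref{eq-f}. If (ii) holds, we may assume that $(\gamma_k)$ converges in $[0,\infty]$. This leaves three cases.

\smallskip
\emph{Case 1: property {\rm(i)} holds.} Let $Y:=\ker f_0$, so that $X=\K x_0\oplus Y$ and $x_k\in Y$ for $k\geq1$. Let $S$ be mixing on $Y$ and put $T:=2\oplus S$. (Such operators are basic examples of the $J$-class operators of \cite{CM}.) Let $(V_k)_{k\geq1}$ be a base of non-empty open sets of $X$, and let $c_k>0$ satisfy $|f_k|\leq c_kq$.

For each $k\geq1$ there are arbitrarily small vectors $v_k$ such that the orbit of $x_k+v_k$ meets $V_k$. Indeed $V_k$ contains a set $tx_0+V'$, with $V'$ non-empty and open in $Y$. Given a neighbourhood $O$ of $0$ in $Y$, for all large $n$ there is $y\in O$ with $S^n(x_k+y)\in V'$, and we can take $v_k=2^{-n}tx_0+y$.

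We choose $v_k$ so that $c_k\max(q(v_k),p_k(v_k))\leq2^{-k-1}$, and we put $\Delta:=\sum_{k\geq1}f_k\otimes v_k$. Then $q(\Delta x)\leq q(x)/2$, and $p_j(\Delta x)\leq C_jq(x)$ for some constants $C_j$. So $p_j(\Delta^mx)\leq2^{1-m}C_jq(x)$ for $m\geq1$, and the Neumann series shows that $R:=I+\Delta$ is an automorphism. Since $Rx_k=x_k+v_k$ for $k\geq1$, the operator $T$ is $R(C)$-hypercyclic.

\smallskip
\emph{Case 2: $x_k/\gamma_k\to u\neq0$, with $\gamma_k\to0$ or $\gamma_k\to\infty$.} Take $g\in X^*$ with $g(u)=1$, and let $S$ be mixing on $Y:=\ker g$. The scalars $t_k:=g(x_k)$ satisfy $t_k/\gamma_k\to1$. Discarding finitely many terms, we can write $x_k=t_k(u+y_k)$ with $y_k\in Y$ and $y_k\to0$. Take a subsequence, $\mu$ and $(n_k)$ as in Lemma \ref{lem-mu}, and let $T:=\mu\oplus\mu S$ on $\K u\oplus Y$. For $v\in Y$, the operator $R:=I+g\otimes v$ is an automorphism, and
\[
T^{n_k}Rx_k=\mu^{n_k}t_k\big(u+S^{n_k}(y_k+v)\big).
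\]
The map $(t,y)\mapsto t(u+y)$ from $\K\times Y$ to $X$ is continuous and has dense range. So, by Lemma \ref{lem-gen}, these vectors are dense for a suitable $v$.

\smallskip
\emph{Case 3: $x_k\to x\neq0$.} By \eqref{eq-f}, $t_k:=f(x_k)\to0$. Let $S$ be mixing on $Y:=\ker f$, and pick $e$ with $f(e)=1$. Then $x_k=t_ke+y_k$ with $y_k\to x$ in $Y$. Take a subsequence, $\mu$ and $(n_k)$ as in Lemma \ref{lem-mu}, and let $T:=\mu\oplus S$. Pick $g\in X^*$ with $g(x)=1$. For $v$ in the non-empty open set $\{v\in Y,\,g(v)\neq-1\}$, the operator $R:=I+g\otimes v$ is an automorphism, and
\[
T^{n_k}Rx_k=\mu^{n_k}t_ke+S^{n_k}\big(y_k+g(x_k)v\big).
\]
As $g(x_k)\to1$, Lemma \ref{lem-gen} again gives $v$ for which these vectors are dense.

\smallskip
In each case $R^{-1}TR$ is the required operator.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-gen}]
Let $D\subset\K$ be an open set meeting $\Sigma$, and let $V\subset Y$ be non-empty and open. The set of $v$ such that $s_k\in D$ and $S^{n_k}(y_k+\beta_kv)\in V$ for some $k$ is open. By the Baire theorem, it suffices to prove that it is dense.

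Let $v_0\in Y$, and let $O$ be an absolutely convex open neighbourhood of $0$. For large $k$ we have $|\beta_k|\geq1/2$ and $y-y_k+(1-\beta_k)v_0\in\frac14O$, so that
\[
y+v_0+\tfrac14O\subset y_k+\beta_k(v_0+O).
\]
The left-hand side does not depend on $k$, so its image under $S^{n_k}$ meets $V$ for all large $k$. Finally, $s_k\in D$ for infinitely many $k$.
\end{proof}

Lemma \ref{lem-dich} is a selection principle of a classical kind. In Banach spaces it is close to the compactness theorem for almost overcomplete sequences \cite{FZ}, and its unbounded case is close to results of Kalton and Shapiro \cite{KS}.

\begin{proof}[Proof of Lemma \ref{lem-dich}]
We use the following form of Mazur's construction of basic sequences.

\begin{claim}
Let $\mathcal B$ be a pointwise bounded family of linear functionals on a vector space $E$, and let $r:=\sup_{g\in\mathcal B}|g|$. Let $u,v_k\in E$ be such that $r(v_k)\geq\delta>0$ and $g(v_k)\to0$ for every $g\in\mathcal B$. After passing to a subsequence, there are $r$-continuous linear functionals $\phi_k$ with $\phi_k(u)=0$ and $\phi_k(v_l)=\delta_{kl}$.
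\end{claim}

Let $G\subset E$ be a finite dimensional subspace and let $0<\eta<1/2$. By compactness, there is a finite set $\mathcal B_0\subset\mathcal B$ with $\max_{\mathcal B_0}|g|\geq(1-\eta)r$ on $G$. For large $k$ we have $\max_{\mathcal B_0}|g(v_k)|\leq\eta\delta/2$, and then
\[
r(y+tv_k)\geq(1-2\eta)\,r(y)\qquad(y\in G,\ t\in\K).
\]
To see this, use the triangle inequality if $|t|\delta\geq2r(y)$, and use $\mathcal B_0$ otherwise. By induction we get a subsequence such that
\[
r\Big(au+\sum_{k<m}a_kv_k\Big)\leq2\,r\Big(au+\sum_{k<n}a_kv_k\Big)
\]
for all $0\leq m\leq n$ and all scalars. Hence $\delta|a_m|\leq4\,r(au+\sum_{k<n}a_kv_k)$ for $m<n$. The claim follows from the Hahn-Banach theorem.

Now let $p$ be a continuous norm on $X$, and put $u_k:=x_k/p(x_k)$. If $(u_k)$ has a convergent subsequence, its limit $u$ satisfies $p(u)=1$ and (ii) holds. Assume that it has none.

Suppose first that $(u_k)$ is bounded. It is not precompact, so along a subsequence $q(u_k-u_l)\geq2\delta>0$ for all $k\neq l$, where $q$ is a continuous seminorm. By separability there is a linear map $\iota:X\to\ell^\infty$ with $\|\iota x\|_\infty=q(x)$. We may assume that $(\iota u_k)$ converges coordinatewise to some $u\in\ell^\infty$. The vectors $v_k:=\iota u_k-u$ have norm at least $\delta$, with at most one exception. Apply the claim in $\ell^\infty$ to the coordinate functionals. The functionals $\phi_k\circ\iota$ are $q$-continuous and biorthogonal to $(u_k)$, which gives (i).

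Suppose now that $(u_k)$ is unbounded. Along a subsequence, $p_j(u_k)\to\infty$ for some $j$. Put $v_k:=p_j(u_k)^{-1/2}u_k$, so that $p(v_k)\to0$ while $(v_k)$ is unbounded. The subspace
\[
M:=\{g\in X^*,\ g(v_k)\to0\}
\]
contains the $p$-continuous functionals. These separate points, so $M$ is weak$^*$ dense. Also $M\neq X^*$, since weakly null sequences are bounded. By the Krein-\v Smulian theorem \cite[IV.6.4]{Sc}, a subspace of $X^*$ is weak$^*$ closed as soon as its intersection with the polar of each neighbourhood of $0$ is weak$^*$ closed. So there is a neighbourhood $U$ of $0$ such that $\mathcal B:=M\cap U^\circ$ has a weak$^*$ cluster point $h\notin M$. The seminorm $r:=\sup_{\mathcal B}|g|$ is continuous and dominates $|h|$, so $r(v_k)\not\to0$. The claim, applied to a subsequence and to $u=0$, gives (i).
\end{proof}

\subsection{Proof of the ``if'' part of Theorem \ref{thm-eig} without a continuous norm}\label{S33}

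Let $(\delta_i)_{i\geq0}$ be the unit sequences, $B$ the backward shift on $\omega$, and
\[
\omega_j:=\{w\in\omega,\ w_i=0\text{ for }i<j\}.
\]
The first lemma is a variant of a theorem of Bessaga and Pe\l czy\'nski \cite{BP}.

\begin{lemma}\label{lem-omega}
Let $x\in X$. For $i\geq0$, let $E_i\subset X\setminus\{0\}$ be a set which meets the kernel of every continuous seminorm. Then there are vectors $a_i\in E_i$ and an isomorphism of $X$ onto a product $Z\times\omega$ which sends $x$ into $Z\times\{0\}$ and each $a_i$ to $(0,\delta_i)$.
\end{lemma}

\begin{proof}
Suppose that $a_l\in E_l$ and $f_l\in X^*$ have been chosen for $l<i$. Take a continuous seminorm $p$ which dominates $p_i$ and these $|f_l|$, and which is a norm on $G:=\Span(x,a_0,\dots,a_{i-1})$. Pick $a_i\in E_i\cap\ker p$. Since $a_i\notin G$, some $f_i\in X^*$ vanishes on $G$ and satisfies $f_i(a_i)=1$. The maps $Jw:=\sum_iw_ia_i$ from $\omega$ to $X$ and $Q:=(f_i)_i$ from $X$ to $\omega$ are continuous, $QJ=I$ and $Qx=0$. Take $Z:=\ker Q$.
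\end{proof}

In particular, a space without a continuous norm can be written $Z\times\omega$. If $Z$ is finite dimensional or isomorphic to $\omega$, it can be absorbed in the second factor. We may therefore assume that $Z$ is \emph{reduced}, meaning that it is either $\{0\}$, or infinite dimensional and not isomorphic to $\omega$.

\begin{lemma}\label{lem-fast}
Let $Z$ be a reduced separable Fr\'echet space. There is a continuous seminorm $q$ on $Z$ with the following property. For any positive numbers $M_n$, there is $A\in\LL(Z)$, with a cyclic vector $b$, such that $p_n(A^nz)\leq q(z)/M_n$ for all $z\in Z$ and $n\geq1$.
\end{lemma}

\begin{proof}
We may assume $Z\neq\{0\}$. A lemma of Bonet and Peris (\cite{BoP}, see \cite[Lemma 8.8]{GP}) gives a sequence $(z_i)_{i\geq0}$ tending to $0$ with dense span, and an equicontinuous sequence $(g_i)$ in $Z^*$, such that $g_i(z_l)=0$ for $i\neq l$ and $0<g_i(z_i)\leq1$. Put $q:=\sup_i|g_i|$ and $A:=\sum_i\eps_i\,g_i\otimes z_{i+1}$, where $(\eps_i)\subset(0,1]$ is summable. Then $A^nz_0$ is a non-zero multiple of $z_n$, so $b:=z_0$ is cyclic. Moreover
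\[
p_n(A^nz)\leq q(z)\sum_{i\geq0}\eps_i\cdots\eps_{i+n-1}\,p_n(z_{i+n})\leq q(z)\,\sup_lp_n(z_l)\sum_{i\geq n-1}\eps_i .
\]
It suffices to let $(\eps_i)$ decrease fast enough.
\end{proof}

For any operator $A$ with a cyclic vector $b$ on a Fr\'echet space $Z$, we define an operator on $Z\times\omega$ by $S_{A,b}(z,w):=(Az+w_0b,\,Bw)$. Then
\begin{equation}\label{eq-iter}
S_{A,b}^n(z,w)=\Big(A^nz+\sum_{i<n}w_iA^{n-1-i}b,\ B^nw\Big).
\end{equation}
The vectors $y=(\sum_{l<d}\alpha_lA^lb,\,w')$ form a dense set $\mathcal D$. For $n\geq d$, such a vector is the image under $S_{A,b}^n$ of $(0,w)$, where $w=(0,\dots,0,\alpha_{d-1},\dots,\alpha_0,w'_0,w'_1,\dots)$ starts with $n-d$ zeros. Hence, for every $y\in\mathcal D$ and every $j$,
\begin{equation}\label{eq-reach}
y\in S_{A,b}^n(\{0\}\times\omega_j)\quad\text{for all large }n.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-eig} when $X$ has no continuous norm]
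The hyperplane $\ker f$ has no continuous norm either. So we can write $X=\K\times Z\times\omega$, with $Z$ reduced and $f$ the first coordinate. Let $x_k=(t_k,z^k,w^k)$, and take a subsequence, $\mu$ and $(n_k)$ as in Lemma \ref{lem-mu}. Apply Lemma \ref{lem-fast} with
\[
M_n:=n+n\sum_{k:\,n_k\leq2n}\Big(q(z^k)+|t_k|+\sum_{i\leq n}|w^k_i|\Big).
\]
Using its estimate for $n=n_k$ and for $n=n_k-1-i$, we get, as $k\to\infty$,
\begin{equation}\label{eq-small}
A^{n_k}z^k\to0\qquad\text{and}\qquad(|t_k|+|w_i^k|)\,A^{n_k-1-i}b\to0\quad\text{for each fixed }i.
\end{equation}
Let $S:=S_{A,b}$ and $T:=\mu\oplus S$. For $v\in\omega$, the map $R_v(t,z,w):=(t,z,w+tv)$ is an automorphism, and
\[
T^{n_k}R_vx_k=\big(\mu^{n_k}t_k,\ S^{n_k}(z^k,w^k+t_kv)\big).
\]
Let $D\subset\K$ and $V\subset Z\times\omega$ be non-empty and open. The set of $v$ such that one of these vectors lies in $D\times V$ is open. We show that it meets every coset $v^0+\omega_j$, and so is dense.

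Let $\widetilde w^k$ be obtained from $w^k+t_kv^0$ by setting to $0$ the coordinates of index at least $j$. By \eqref{eq-iter} and \eqref{eq-small}, $r_k:=S^{n_k}(z^k,\widetilde w^k)\to0$. Since $t_k\neq0$, we have $w^k+t_k(v^0+\omega_j)=\widetilde w^k+\omega_j$. Pick $y\in V\cap\mathcal D$. By \eqref{eq-reach}, for every large $k$ there is $v\in v^0+\omega_j$ such that
\[
S^{n_k}(z^k,w^k+t_kv)=r_k+y\in V.
\]
Moreover $\mu^{n_k}t_k\in D$ for infinitely many $k$, which proves the density. By the Baire theorem, $T$ is $R_v(C)$-hypercyclic for some $v$, and $R_v^{-1}TR_v$ is the required operator.
\end{proof}

\section{Weakly annular sets which are not annular}\label{S4}

By Proposition \ref{prop-weak}, such sets exist only if $X$ has no continuous norm. We prove three statements about them.

\begin{proposition}\label{prop-novec}
If $C$ is weakly annular and not annular, some $C$-hypercyclic operator has no hypercyclic vector in $C$.
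\end{proposition}

\begin{proposition}\label{prop-shift}
If moreover $X$ has a complemented subspace isomorphic to $\ell^p$ $(1\leq p<\infty)$, $c_0$ or $s$, then some $C$-hypercyclic operator is not hypercyclic.
\end{proposition}

\begin{proposition}\label{prop-few}
Let $X=Y\times\omega$ be as in Theorem~C(3). If $C$ is weakly annular, every $C$-hypercyclic operator is hypercyclic.
\end{proposition}

\subsection{Proofs of Propositions \ref{prop-novec} and \ref{prop-shift}}

Consider the following property of an operator $T$ on $X$.

\smallskip
\noindent\textbf{(R)} There is a dense set $\mathcal D$ such that, for every $y\in\mathcal D$ and every continuous seminorm $p$, one has $y\in T^n(\ker p)$ for all large $n$.

\smallskip
\noindent By \eqref{eq-reach}, the operators $S_{A,b}$ satisfy \textbf{(R)}, and so does the direct sum of two of them.

\begin{lemma}\label{lem-transfer}
Let $C$ be weakly annular and not annular. Let $T$ satisfy \textbf{\upshape(R)}, and assume that $T^nx'\to0$ for some $x'\neq0$. After replacing $C$ by its image under an automorphism, there are $x\in X$, $c_i\in C$ and integers $n_i\geq0$ such that:
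\begin{enumerate}
\item $T^nx\to0$;
\item for every $j$, $c_i\in\K x+\ker p_j$ for all large $i$;
\item the sequence $(T^{n_i}c_i)_i$ is dense.
\end{enumerate}
\end{lemma}

\begin{proof}
If $C$ were contained in finitely many lines, a functional vanishing identically on none of them would show that $C$ is annular. Since $C$ is relatively compact, it therefore contains a sequence $(u_k)$ of pairwise independent vectors converging to some $x$.

The image of $\overline C$ in $X/\ker p_j$ lies in a finite union of disjoint compact sets, namely $\{0\}$ and vector annuli on distinct lines. So $u_k\in\K x+\ker p_j$ for large $k$. Put $\gamma_k:=1$ if $x=0$. Otherwise put $\gamma_k:=g(u_k)$, where $g\in X^*$ and $g(x)=1$. Then $\gamma_k\to1$. As $g$ vanishes on $\ker p_j$ for large $j$, each $p_j$ vanishes at $e_k:=u_k-\gamma_kx$ for large $k$. Discarding at most one term, we have $e_k\neq0$. After applying an automorphism to $C$, we may assume that $x\in\{0,x'\}$. This gives (1).

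Let $(y_i)\subset\mathcal D\setminus\{0\}$ be dense. Apply Lemma \ref{lem-omega} to $x$ and to the sets
\[
E_{2i}:=\{e_k,\,k\geq i\},\qquad E_{2i+1}:=\bigcup_{n\geq i}T^{-n}(\{y_i\}).
\]
Thus $a_{2i}=e_{k_i}$ and $T^{n_i}a_{2i+1}=y_i$, with $k_i,n_i\geq i$. Exchanging the coordinates $2i$ and $2i+1$ of $\omega$ for all $i$, we get an automorphism $R$ with $Rx=x$ and $Ra_{2i}=a_{2i+1}$. The vectors $c_i:=Ru_{k_i}=\gamma_{k_i}x+a_{2i+1}$ satisfy (2). They satisfy (3) because $T^{n_i}c_i-y_i\to0$ and $X$ has no isolated point.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-novec}]
Write $X=Z\times\omega$ with $Z$ reduced. Let $A$ and $b$ be given by Lemma \ref{lem-fast} with $M_n=n$, and let $T:=S_{A,b}$. Then $T^n(0,\delta_0)=(A^{n-1}b,0)\to0$, so we may take $x$, $c_i$ and $n_i$ as in Lemma \ref{lem-transfer}.

Put $X_0:=X$ and $X_j:=\K x+\ker p_j$ for $j\geq1$. These closed subspaces decrease to $\K x$. Let $j(n)$ be the largest $j\leq n$ such that $X_j$ contains $\{0\}\times\omega_n$ and all the $c_i$ with $n_i+i\geq n$. By (2), $j(n)\to\infty$.

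The image of $C$ in $X/X_{j(n)}$ is annular. So there is $h_n\in X^*$ which vanishes on $X_{j(n)}$ and is bounded away from $0$ on $C\setminus X_{j(n)}$. The coordinate $w_n$ is bounded on $C$. Multiplying $h_n$ by a large constant, we can thus ensure that
\begin{equation}\label{eq-escape}
|w_n+h_n(z,w)|\geq n\qquad\text{for all }(z,w)\in C\setminus X_{j(n)}.
\end{equation}
Since $h_n$ depends only on $z,w_0,\dots,w_{n-1}$, the formula $R(z,w):=\big(z,(w_n+h_n(z,w))_n\big)$ defines an automorphism, and $Rx=x$.

We have $h_n(c_i)=0$ for $n\leq n_i+i$. By \eqref{eq-iter}, $T^{n_i}(Rc_i-c_i)$ lies in $\{0\}\times\omega_i$, so it tends to $0$. Hence $T$ is $R(C)$-hypercyclic. Now let $c\in C$. If $c\in\K x$, then $T^nRc\to0$. Otherwise \eqref{eq-escape} applies to $c$ for large $n$, and shows that the coordinate $w_0$ of $T^nRc$ tends to infinity. In neither case is $Rc$ hypercyclic for $T$.
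\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-shift}]
Let $E$ be the sequence space in the statement. A complement of $E$ has no continuous norm, and $\omega\simeq\omega\times\omega$. So we can write $X=(E\times\omega)\times(Z\times\omega)$ with $Z$ reduced. Let $F$ be the forward shift on $E$, for which $\delta_0$ is cyclic, and let $A$ and $b$ be as in the previous proof. Lemma \ref{lem-transfer} applies to $T:=S_{F,\delta_0}\oplus S_{A,b}$, so some conjugate of $T$ is $C$-hypercyclic. But $\|Fz+w_0\delta_0\|_\infty\geq\|z\|_\infty$ for all $(z,w)\in E\times\omega$. Thus a non-zero continuous seminorm is non-decreasing along the orbits of $T$, and $T$ is not hypercyclic.
\end{proof}

\subsection{Proof of Proposition \ref{prop-few}}

For the complex space $\omega$, the result also follows from the easy half of Theorem \ref{thm-eig} and the theorem of Herzog and Lemmert \cite{HL} that an operator on $\omega$ whose adjoint has no eigenvalue is hypercyclic. The general case needs a different argument. (A contrast between $\omega$ and certain products $Y\times\omega$ also appears, for expansivity, in \cite{LMM}.)

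Fix $T\in\LL(X)$. Let $\WW$ be the family of subspaces $W$ such that $\{0\}\times\omega_j\subset W\subset\{0\}\times\omega$ for some $j$. Each $W\in\WW$ is complemented, and $X/W\simeq Y\times\K^d$ is a Banach space on which every operator is scalar plus compact. We fix a norm defining its topology, and we denote by $\|\cdot\|_W$ the resulting seminorm on $X$. The family $\WW$ is stable under finite intersections. It is also stable under $W\mapsto W\cap T^{-m}(W)$, because the continuous seminorm $\|T^m\cdot\|_W$ vanishes on some $\{0\}\times\omega_j$.

For $W\in\WW$, we put $Z_n:=W+T^n(W)$ and $d_n(u):=\inf_{z\in Z_n}\|u-z\|_W$, and
\[
\Omega_W(x):=\{y\in X,\ \liminf_nd_n(y-T^nx)=0\}.
\]
This set is closed. It depends only on $x+W$, it increases with $W$, and $\Omega_W(\lambda x)=\lambda\Omega_W(x)$ for $\lambda\neq0$. Also, if $W':=W\cap T^{-m}(W)$, then $T^{n+m}(W')\subset T^n(W)$, so that
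\begin{equation}\label{eq-shiftOmega}
\Omega_{W'}(x)\subset\Omega_W(T^mx).
\end{equation}

We call $W$ \emph{tidy} if $Z_n=W+T(W)+\dots+T^n(W)$ for all $n$. In this case the closure $Z_\infty$ of $\bigcup_nZ_n$ is a $T$-invariant subspace. The name and the next lemma are modelled on Willis' tidy subgroups \cite{Wi}.

\begin{lemma}\label{lem-tidy}
Every $W\in\WW$ contains a tidy element of $\WW$.
\end{lemma}

\begin{proof}
Let $W_n:=\bigcap_{i=0}^nT^{-i}(W)$. The operator $T$ induces injections $W_{n+1}/W_{n+2}\to W_n/W_{n+1}$ between finite dimensional spaces, so these are bijective for $n\geq n_0$, say. Replacing $W$ by $W_{n_0}$, we may assume that all of them are bijective. Then $W\subset T^m(W)+W_1$ for every $m$. For $1\leq i\leq n$, taking $m=n-i$ gives $T^i(W)\subset T^n(W)+T^{i-1}(W)$. By induction on $i$, we get $T^i(W)\subset T^n(W)+W$.
\end{proof}

\begin{lemma}\label{lem-decay}
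Let $W$ be tidy.
\begin{enumerate}
\item Each $\Omega_W(x)$ is invariant under $T$ and under the translations by vectors of $Z_\infty$.
\item If $z\in\bigcup_mZ_m$, then $d_n(T^nz)\to0$. Consequently $\Omega_W(x+z)=\Omega_W(x)$ for all $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi:X\to X/W$ be the quotient map, and $\sigma$ a continuous linear right inverse. Let $\Delta=T-\lambda I$ for a scalar $\lambda$, so that $\Delta(Z_n)\subset Z_{n+1}$. If $u\in X$, $z'\in Z_n$ and $\xi:=\pi(u-z')$, then $u-\sigma\xi\in Z_n$. Hence
\begin{equation}\label{eq-step}
d_{n+1}(\Delta u)=\operatorname{dist}\big(\pi\Delta\sigma\xi,\ \pi(Z_{n+1})\big).
\end{equation}
With $\lambda=0$, this yields $d_{n+1}(Tu)\leq\|\pi T\sigma\|\,d_n(u)$. Since also $d_n\to0$ pointwise on $Z_\infty$, (1) follows.

For (2), choose $\lambda$ so that $\Theta:=\pi\Delta\sigma$ is compact. The image under $\Theta$ of the unit ball of $\pi(Z_\infty)$ is a relatively compact subset of $\pi(Z_\infty)$. The subspaces $\pi(Z_n)$ increase and have dense union in $\pi(Z_\infty)$. Therefore
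\[
\eps_n:=\sup\big\{\operatorname{dist}(\Theta\xi,\pi(Z_{n+1})),\ \xi\in\pi(Z_\infty),\ \|\xi\|\leq1\big\}\to0 .
\]
By \eqref{eq-step}, $d_{n+1}(\Delta u)\leq\eps_nd_n(u)$ for $u\in Z_\infty$. Let $z\in Z_m$. Then $d_i(\Delta^iz)\leq\eps_0\cdots\eps_{i-1}d_0(z)$, and $\Delta^iz\in Z_n$ for $i\leq n-m$. Expanding $T^n=(\lambda I+\Delta)^n$, and using $d_n\leq d_i$ for $i\leq n$, we obtain for $n\geq m$
\[
d_n(T^nz)\leq\sum_{n-m<i\leq n}\binom ni|\lambda|^{n-i}\,\eps_0\cdots\eps_{i-1}\,d_0(z).
\]
There are $m$ terms, the factors $\binom ni|\lambda|^{n-i}$ are $O(n^m)$, and the products tend to $0$ faster than any geometric sequence. This proves (2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-few}]
Let $T$ be $C$-hypercyclic. Replacing $C$ by its closure, we assume that $C$ is compact. We first show that $G_W:=\{x\in C,\,\Omega_W(x)=X\}$ is compact and non-empty for each tidy $W$.

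By Proposition \ref{prop-weak}, $C\subset\bigcup_{i=1}^N(Kx_i+W)$, with $x_i\in C$ and $K\subset\K^*$ compact. The set $G_W$ is the union of some of the sets $C\cap(Kx_i+W)$, so it is compact. Each $T^n(C)$ is nowhere dense. Hence every $y\in X$ is the limit of a sequence $T^{n_k}c_k$, with $c_k\in C$ and $n_k\to\infty$. Along a subsequence, $c_k\in\kappa_kx_i+W$ with $i$ fixed and $\kappa_k\to\kappa\in K$, and then $y/\kappa\in\Omega_W(x_i)$. Thus $X=\bigcup_iK\Omega_W(x_i)$.

The image of $C$ in $X/Z_\infty$ is annular and has a dense orbit under the induced operator. By Lemma \ref{lem-range} and Theorem \ref{thm-suff}, either $Z_\infty=X$ or this operator is hypercyclic. In both cases $\orb(h,T)+Z_\infty$ is dense for some $h\in X$. Some $\Omega_W(x_i)$ contains a non-zero scalar times $h$, and so it equals $X$ by Lemma \ref{lem-decay}(1). Thus $G_W\neq\emptyset$.

By Lemma \ref{lem-tidy} and the monotonicity of $\Omega_W$, the sets $G_W$ have the finite intersection property. So there is $x$ such that $\Omega_W(x)=X$ for all tidy $W$, hence for all $W\in\WW$. By \eqref{eq-shiftOmega}, $\Omega_W(T^mx)=X$ for all $W$ and all $m$.

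Let $U$ and $V$ be non-empty open sets. After shrinking them, they are invariant under the translations by some tidy $W$, and hence are open for $\|\cdot\|_W$. Since $\Omega_W(x)=X$, the set $U$ contains a vector $u=T^mx+z$ with $z\in Z_m$. By Lemma \ref{lem-decay}(2), $\Omega_W(u)=\Omega_W(T^mx)=X$. So $T^n(u+W)$ meets $V$ for some $n$, and $u+W\subset U$. By Birkhoff's transitivity theorem, $T$ is hypercyclic.
\end{proof}

\section{Applications to hypercyclic and Bourdon-Feldman subsets}\label{S5}

We can now prove the statements of the introduction.

\begin{proof}[Proof of Theorem A]
If $C$ is annular, every $C$-hypercyclic operator has a hypercyclic vector in $C$, by Theorem \ref{thm-suff}. Assume that $C$ is not annular. If it is not weakly annular, Theorem \ref{thm-eig} gives a $C$-hypercyclic operator which is not hypercyclic. By Proposition \ref{prop-weak} this is the only case when $X$ has a continuous norm, and (1) follows. The remaining case of (2) is Proposition \ref{prop-novec}.
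\end{proof}

\begin{proof}[Proof of Theorem B]
Thin sets are handled by Theorem \ref{thm-suffBF}, and sets which are not annular by Theorem~A. Let $C$ be annular and not thin. Then $C\supset\Gamma x$, where $x\neq0$, $\Gamma\subset\K^*$, and the closure $\Lambda$ of $\{|\gamma|,\,\gamma\in\Gamma\}$ has non-empty interior.

Write $X=\K e\oplus Y$ with $Y$ a closed hyperplane, and let $S$ be mixing on $Y$. Let $\mu=-1$ if $\K=\R$, and let $\mu\in\T$ have infinite order if $\K=\C$. The operator $T:=\mu\oplus S$ is not hypercyclic. Lemma \ref{lem-gen}, with $s_k=\mu^k$, $n_k=k$, $y_k=0$ and $\beta_k=1$, gives $v\in Y$ such that $\aorb(e+v,T)\supset\T e+Y$. After applying an automorphism to $C$, we may assume that $x=e+v$. Then $\aorb(C,T)$ contains $\Lambda\T e+Y$, which has non-empty interior.
\end{proof}

\begin{proof}[Proof of Theorem C]
Part (1) follows from Theorems \ref{thm-suff} and \ref{thm-eig}. Parts (2) and (3) follow from Part (1) and from Propositions \ref{prop-shift} and \ref{prop-few} respectively.
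\end{proof}

The proof of Theorem~B shows that its first part also holds for the spaces of Theorem~C(2).

An annular set is relatively compact and spans a finite dimensional subspace. So Theorem~A answers Question \ref{Q1} in the negative and Question \ref{Q3} in the affirmative.

\begin{corollary}
Assume that $X$ has a continuous norm. Every subset of $X$ with infinite dimensional span has a dense orbit under some non-hypercyclic operator. In a separable infinite dimensional Banach space, this applies to all almost overcomplete sequences and to all infinite bounded separated sequences.
\end{corollary}

Theorem \ref{thm-eig} also shows that, in these spaces, a single obstruction accounts for all failures.

\begin{corollary}
Assume that $X$ has a continuous norm. If some $C$-hypercyclic operator is not hypercyclic, then some $C$-hypercyclic operator has an invariant closed hyperplane.
\end{corollary}

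\section{Open questions}\label{S6}

In all the spaces where we have determined the hypercyclic subsets, one of the two bounds of Theorem~C(1) is attained.

\begin{question}
Is it true that in every separable infinite dimensional Fr\'echet space, the hypercyclic subsets are either exactly the annular sets or exactly the weakly annular sets, among those containing a non-zero vector?
\end{question}

Parts (2) and (3) of Theorem~C suggest that the alternative depends on the supply of shift-like operators.

\begin{question}
For which separable Banach spaces $Y$ is $\{0\}\times\{0,1\}^{\N}$ a hypercyclic subset of $Y\times\omega$?
\end{question}

\end{document}
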